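\documentclass[11pt,a4paper]{article}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{{\rm d}}
\newcommand{\CB}{{\cal B}}
\newcommand{\vk}{\vec k}
\newcommand{\vp}{\vec p}
\newcommand{\vq}{\vec q}
\newcommand{\vx}{\vec x}
\newcommand{\vy}{\vec y}

\title{Cosmological Correlators of Higher-Spin Gravity\\ for All Spins and Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the connected late-time correlators of minimal Vasiliev gravity in de Sitter space, as defined by the $Q$-formalism, for any number of fields of any spins and helicities. The result is an explicit finite sum. For the graviton four-point function we also give a closed formula in which every denominator is positive for physical momenta. We prove that, at every multiplicity, the only poles lie at vanishing lengths, triangle perimeters and Ptolemy sums of the momentum polygon. The Ptolemy poles are simple, and they occur in the graviton four-point function for every choice of helicities, while the total-energy pole is absent. The perimeter poles factorise and, for any number of gravitons, are at most of the sixth order, which is the order produced by the Weyl cubed term at three points. We evaluate the collinear shapes and discuss the collapsed limit.
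\end{abstract}

\section{Introduction}

Vasiliev's theory \cite{vas} couples the graviton to infinitely many massless fields of higher spin, and has four-dimensional de Sitter space as a solution. Its minimal version, with one field for each even spin, has a conjectured holographic description \cite{ahs}. This was developed in Ref.~\cite{adms} into a prescription for late-time expectation values, the $Q$-formalism. The theory is therefore a rare example in which the effect of a whole tower of particles on primordial non-Gaussianities can be found exactly.

Anninos, De Luca, Franciolini, Kehagias and Riotto \cite{source} used this prescription to obtain the graviton three-point function. They showed that it is a definite combination of the Einstein and (Weyl)$^3$ shapes, which are the two shapes allowed by the isometries \cite{mp}. Beyond three points the isometries no longer fix the shape, and all the fields in the tower are exchanged.

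Most of what is known there concerns external scalars. Their four-point function was computed in Ref.~\cite{adms} and written as a Grassmannian integral in Ref.~\cite{dl1}. De and Lee \cite{dl2} showed that all scalar correlators are rational in the lengths of sums of momenta, and identified the Ptolemy singularity. They also removed the spurious poles from the five-point function and suggested a bootstrap at general multiplicity. Huang, Kuo, Liu and Mei \cite{hklm} expressed the scalar $n$-point function as a sum over triple cuts and over triangulations. With spinning legs, the corresponding free-field correlators are known at separated points in position space \cite{gy,ds}. In momentum space there are results for three-point functions \cite{jain2} and for particular four-point functions mixing scalar and spinning operators \cite{jain1}. The four-graviton correlator has been computed in Einstein gravity \cite{bgjps} but, to our knowledge, not in higher-spin gravity.

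Here we treat all spins and all multiplicities, with the following results.
\begin{enumerate}
\item Every connected correlator is given by the finite sum (\ref{master}). This extends the result of Ref.~\cite{source} to $n$ points and the triple-cut formula of Ref.~\cite{hklm} to arbitrary helicities.
\item The graviton four-point function has the closed form (\ref{tri}), which contains no spurious pole. The same construction gives the four-point function of any spins.
\item The spurious poles cancel at every multiplicity, leaving the denominator (\ref{den}). As far as we know, this had not been proved for $n\geq6$ even for scalars.
\item The singular part at a partial-energy pole is a product of three tree amplitudes, Eq.~(\ref{fact}). For gravitons the order of the pole is at most six, whatever the value of $n$.
\end{enumerate}
We rely on two established techniques. One is the reduction of one-loop integrals through their cuts \cite{melrose,opp,forde}, see Ref.~\cite{chnw} for three dimensions. The other is the embedding-space description of such integrals, in which infinity plays the role of an extra propagator, see for instance Ref.~\cite{abdg}. We derive the versions that we need.

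Section 2 recalls the $Q$-formalism and fixes the notation. The $n$-point correlator is computed in section 3 and the graviton four-point correlator in section 4. Section 5 deals with the singularities and section 6 with the shapes. We conclude in section 7. Three appendices contain the more technical steps.

\section{Review of the $Q$-formalism}

\subsection{Helicity operators}

We follow the conventions of Refs.~\cite{adms,source}, with $\int_k=\int\dd^3k/(2\pi)^3$ and $\delta_{\vk}=(2\pi)^3\delta^{(3)}(\vk)$. The microscopic variables are $2N$ Gaussian fields with
\begin{equation}
\langle Q^\alpha_{k}Q^\beta_{k'}\rangle=\frac{\delta^{\alpha\beta}}{2k^2}\,\delta_{\vk+\vk'} .
\end{equation}
For even $s\geq2$ and a null vector $z$, the bilinear $B_s$ is built from the polynomial
\begin{equation}
\frac{2^{(5-s)/2}}{N}\,(x+y)^s\,T_s\!\left(\frac{x-y}{x+y}\right),
\end{equation}
where $T_s$ is the Chebyshev polynomial and $x,y$ stand for $z\cdot\partial$ acting on the two fields. A mode of definite helicity is selected by $z\cdot\vp=0$, and we normalise $z\cdot\bar z=1$, with $\bar z$ the vector of opposite helicity. Then $x+y=0$, only the leading term of $T_s$ survives, and
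\begin{equation}
\label{B}
B_s(p|z)=\frac{\sqrt8}{N}\int_q\big(i\sqrt8\,z\cdot\vq\,\big)^s:\!Q^\alpha_qQ^\alpha_{p-q}\!:\,,
\qquad
\CB_s(p|z)=p^{1-2s}B_s(p|z).
\end{equation}
The second relation is the shadow transform, which gives the late-time profile $\CB_s$ of the bulk field. For $s=0$ these formulae define the scalar. Throughout the paper, the correlators are those of the operators (\ref{B}), with no further field redefinition.

\subsection{Correlators as polygons}

There are $2^{n-1}(n-1)!$ connected Wick contractions of $n$ bilinears. Each is a single loop with a factor $2N/2^n$, so that
\begin{equation}
\label{corr}
\Big\langle\prod_{a=1}^n\CB_{s_a}(p_a|z_a)\Big\rangle'_c
=\frac{8^{n/2}}{N^{n-1}}\prod_{a=1}^np_a^{1-2s_a}\sum_{\rm orderings}I[F].
\end{equation}
The prime removes $\delta_{\vp_1+\cdots+\vp_n}$ and the sum runs over the $(n-1)!$ cyclic orderings. For the ordering $(12\cdots n)$ we draw the polygon with sides $\vp_a=\vx_{a+1}-\vx_a$, and
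\begin{equation}
\label{IF}
I[F]=\int_k\frac{F(\vk)}{D_1\cdots D_n},\qquad D_i=(\vk-\vx_i)^2,\qquad
F=\prod_{a=1}^n\big[i\sqrt8\,z_a\cdot(\vk-\vx_a)\big]^{s_a}.
\end{equation}
Since the spins are even, an ordering and its reverse contribute equally. The degree of $F$ is the total spin $S=\sum_as_a$. We will use the symbol $I[F]$ for any polynomial $F$.

Ultraviolet divergences are pure powers of the cutoff and are dropped. Appendix \ref{appA} shows that this prescription is invariant under translations, rotations and reflections. With $r_{ij}=|\vx_i-\vx_j|$, the only integrals we take from the literature are
\begin{equation}
\label{basic}
\int_k\frac1{D_1D_2}=\frac1{8r_{12}},\qquad
\int_k\frac1{D_1D_2D_3}=\frac1{8r_{12}r_{23}r_{13}} .
\end{equation}
The perimeters and the Ptolemy sums of the polygon are
\begin{equation}
P_{ijl}=r_{ij}+r_{jl}+r_{il},\qquad
E_{ijlm}=r_{ij}r_{lm}+r_{il}r_{jm}+r_{im}r_{jl}.
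\end{equation}

\subsection{An identity among propagators}

Let $V$ be the five-dimensional space of polynomials $L=a+\vec b\cdot\vk+c\,k^2$, and let $V^d$ be the span of products of $d$ such polynomials. The space $V$ contains $1$ and all the $D_i$. It carries the bilinear form
\begin{equation}
(L,L')=ac'+a'c-\tfrac12\,\vec b\cdot\vec b\,',
\end{equation}
for which $(L,D_i)=L(\vx_i)$ and $(D_i,D_j)=r_{ij}^2$. The Gram determinant of four propagators is
\begin{equation}
\Pi=\det\big(r_{ij}^2\big)_{i,j=1}^4=-E\,(E-2r_{12}r_{34})(E-2r_{13}r_{24})(E-2r_{14}r_{23}),\qquad E=E_{1234}.
\end{equation}
By Ptolemy's theorem, it vanishes for four distinct real points only if they lie on a circle or a line.

Let $D_0\in V$ be the inverse propagator centred at a point $\vx_0$. The $6\times6$ matrix of pairings between $(D_1,\dots,D_4,L,D_0)$ and $(D_1,\dots,D_4,L',D_0)$ has zero determinant, because $\dim V=5$. Expand it along its last row and column, using $(D_0,D_0)=0$. The only term without a factor $D_i(\vx_0)$ is $-\Pi\,L(\vx_0)L'(\vx_0)$. As $\vx_0$ is arbitrary,
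\begin{equation}
\label{gram}
\Pi\,L\,L'=\sum_{i=1}^4D_i\,M_i,\qquad M_i\in V,
\end{equation}
where the coefficients of the $M_i$ are polynomial in the $\vx_j$ and in the coefficients of $L,L'$.

\section{The $n$-point correlator of arbitrary spins}

In this section we assume that no three of the $\vx_i$ lie on a line and no four on a circle. Other configurations of distinct points follow by continuity.

\subsection{The cuts}

The equations $D_i=D_j=0$ define the complex conic
\begin{equation}
\vk_{ij}(\varphi)=\frac{\vx_i+\vx_j}2+\frac{i\,r_{ij}}2\,(\vec e_1\cos\varphi+\vec e_2\sin\varphi),
\end{equation}
where $\vec e_1,\vec e_2$ are orthonormal and orthogonal to $\vx_i-\vx_j$. The equations $D_i=D_j=D_l=0$ have the two solutions
\begin{equation}
\vk^{\pm}_{ijl}=\vec c\pm iR\,\vec\nu ,
\end{equation}
where $\vec c$, $R$ and $\vec\nu$ are the circumcentre, circumradius and unit normal of the triangle. For a rational function $f$ of $u=e^{i\varphi}$, let $[f]_0$ and $[f]_\infty$ be the constant terms of its Laurent expansions at $u=0$ and $u=\infty$. We claim that
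\begin{equation}
\label{cuts}
I[F]=\sum_{i<j<l}\frac{F_{ijl}(\vk^+_{ijl})+F_{ijl}(\vk^-_{ijl})}{16\,r_{ij}r_{jl}r_{il}}
+\sum_{i<j}\frac{[F_{ij}(\vk_{ij})]_0+[F_{ij}(\vk_{ij})]_\infty}{16\,r_{ij}},
\end{equation}
where $F_{ijl}=F/\prod_{m\neq i,j,l}D_m$ and $F_{ij}=F/\prod_{m\neq i,j}D_m$.

\subsection{Evaluating the integrals}

We prove (\ref{cuts}) by induction on $n$. For $n=1$ both sides vanish. Both sides are linear in $F$. If $F=D_mF'$, the cuts involving $m$ vanish, and the others become the cuts of $F'$ with the point $\vx_m$ removed. It is therefore enough to check the formula modulo the ideal generated by the $D_m$.

For $n=2$, measure $\vk$ from the midpoint and set $k_\pm=(\vec e_1\pm i\vec e_2)\cdot\vk$. Modulo the ideal, the longitudinal component of $\vk$ is zero and $k_+k_-=-r_{12}^2/4$. We are left with $F=1$, which is Eq.~(\ref{basic}), and $F=k_\pm^h$ with $h\geq1$. In the latter case the integral vanishes by rotational invariance, and $u^{\pm h}$ has no constant term.

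For $n=3$, the differences of the $D_m$ fix the components of $\vk$ in the plane of the triangle, and the square of the normal component is $-R^2$ modulo the ideal. We are left with $F=1$ and $F=\vec\nu\cdot(\vk-\vx_1)$. For $F=1$ the first sum gives (\ref{basic}). The second sum is zero, because the uncut propagator tends to zero at both ends of each conic. For $F=\vec\nu\cdot(\vk-\vx_1)$ the integral vanishes by reflection in the plane. So does the right-hand side, since the reflection exchanges $\vk^+$ with $\vk^-$ and $u=0$ with $u=\infty$.

For $n\geq4$, Eq.~(\ref{gram}) with $L=L'=1$ shows that the ideal contains every polynomial. This completes the induction.

\subsection{Final result}

It remains to evaluate the constant terms. For a given pair $ij$, let $\theta_m$ be the angle at $\vx_m$ in the triangle $ijm$, and let $\varphi_m$ be the azimuth of $\vx_m$ around the line $ij$. On the conic,
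\begin{equation}
D_m=r_{im}r_{jm}\big[\cos\theta_m-i\sin\theta_m\cos(\varphi-\varphi_m)\big].
\end{equation}
With $v=e^{\pm i(\varphi-\varphi_m)}$, partial fractions give, for small $v$,
\begin{equation}
\frac{r_{im}r_{jm}}{D_m}=\frac1{1-iv\tan\frac{\theta_m}2}-\frac1{1+iv\cot\frac{\theta_m}2}=\sum_{h\geq1}\chi_h(\theta_m)\,v^h,
\end{equation}
where
\begin{equation}
\chi_h(\theta)=\Big(i\tan\frac\theta2\Big)^h-\Big(-i\cot\frac\theta2\Big)^h .
\end{equation}
The two signs in $v$ give the expansions at $u=0$ and $u=\infty$. Since $F(\vk_{ij}(\varphi))$ is a trigonometric polynomial of degree at most $S$, only finitely many terms contribute, and we obtain
\begin{equation}
\label{master}
\boxed{\begin{aligned}
I[F]&=\sum_{i<j<l}\frac{F_{ijl}(\vk^+_{ijl})+F_{ijl}(\vk^-_{ijl})}{16\,r_{ij}r_{jl}r_{il}}+\sum_{i<j}\frac{b_{ij}}{8\,r_{ij}},\\
b_{ij}&=\sum_{\substack{h_m\geq1\\ \sum h_m\leq S}}\ \prod_{m\neq i,j}\frac{\chi_{h_m}(\theta_m)}{r_{im}r_{jm}}
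\int_0^{2\pi}\frac{\dd\varphi}{2\pi}\,F\big(\vk_{ij}(\varphi)\big)\cos\Big[\sum_{m\neq i,j}h_m(\varphi-\varphi_m)\Big].
\end{aligned}}
\end{equation}
The angular integral only reads off Fourier coefficients of a polynomial. Together with Eq.~(\ref{corr}), this gives every connected correlator, exactly in $N$.

For $n=2$ and $z_2=\bar z_1$ one has $F=p^{2s}$ on the conic, so that $\langle\CB_s\CB_s\rangle'=p^{1-2s}/N$, the normalisation of Ref.~\cite{source}. For $S<n-2$ all the $b_{ij}$ vanish. In particular, $S=0$ returns the scalar formula of Ref.~\cite{hklm}.

\section{The four-point correlator of the spin-2 field}

The individual terms of Eq.~(\ref{master}) are singular when three points are collinear or four are concyclic, and both happen for physical momenta. At four points we can avoid this by generating the spins from a fifth, auxiliary point.

\subsection{The box and the pentagon}

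For $L\in V$ write $L_i=(L,D_i)$. Set $w_i=1/\prod_{j\neq i}r_{ij}$, where $j$ runs over the points of the integral considered. In Appendix \ref{appB} we prove
\begin{equation}
\label{box}
\int_k\frac{L}{D_1D_2D_3D_4}=\frac1{8E_{1234}}\sum_{i=1}^4w_iL_i
\end{equation}
and
\begin{equation}
\label{pent}
\int_k\frac{L\,L'}{D_1\cdots D_5}=\frac{1}{8E_1\cdots E_5}\bigg[\sum_iw_iE_iU_i\,L_iL'_i
+\sum_{i\neq j}\Big(\frac{E_iE_j}{r_{ij}}+2t_{ij}\Big)L_iL'_j-Z\,(L,L')\bigg].
\end{equation}
Here $E_i$ is the Ptolemy sum of the four points other than $i$, and $t_{ij}$ is the product of the sides of the triangle formed by the points other than $i,j$. Moreover
\begin{equation}
\label{UZ}
U_i=C+\sum_{j\neq i}r_{ij}^2t_{ij},\qquad Z=2C+2\sum_{i<j}r_{ij}^2t_{ij},\qquad
C=r_{12}r_{23}r_{34}r_{45}r_{51}+\cdots,
\end{equation}
where $C$ is summed over the twelve pentagons on the five points. For $L=L'=1$ these integrals are the scalar box of Ref.~\cite{adms} and the scalar pentagon, whose first representation without spurious poles, also organised by graphs, is due to Ref.~\cite{dl2}.

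\subsection{Spin from an auxiliary point}

Both formulae are covariant under $D_i\to\lambda^2D_i$, which takes $r_{ij}\to\lambda r_{ij}$ and $L_i\to\lambda^2L_i$. We may therefore replace the last propagator, centred at $\vy/y^2$, by
\begin{equation}
D_y=1-2\,\vy\cdot\vk+y^2k^2 .
\end{equation}
Its distances to the other points and its pairing with $L$ become
\begin{equation}
\rho_i=\sqrt{1-2\,\vy\cdot\vx_i+y^2x_i^2},\qquad (L,D_y)=a\,y^2+\vec b\cdot\vy+c .
\end{equation}
The right-hand sides of (\ref{box}) and (\ref{pent}) are then analytic at $\vy=0$, where $\rho_i=1$.

Every polynomial in $\vk$ can be extracted from $1/D_y$. Indeed, $1/(D_y+y_4^2k^2)$ is harmonic in the four variables $(\vy,y_4)$ and even in $y_4$, so it equals $\sum_j(-y_4^2)^j\nabla_y^{2j}D_y^{-1}/(2j)!$. Setting $y_4^2=-y^2$ gives, as a power series in $\vy$,
\begin{equation}
\frac1{1-2\,\vy\cdot\vk}=\sum_{j\geq0}\frac{(y^2)^j}{(2j)!}\,\nabla_y^{2j}\frac1{D_y}.
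\end{equation}
Let $f$ be a homogeneous polynomial of degree $m$, and act on both sides with $f(\partial_y)$ at $\vy=0$. The left side gives $2^mm!\,f(\vk)$. On the right, each factor $y^2$ becomes a Laplacian acting on $f$. Hence $f(\vk)={\cal D}_f\,D_y^{-1}$, with
\begin{equation}
\label{Df}
{\cal D}_f=\frac1{2^m\,m!}\sum_{0\leq j\leq m/2}\frac1{(2j)!}\,\big(\nabla^{2j}f\big)(\partial_y)\;\nabla_y^{2j}\,\Big|_{\vy=0}.
\end{equation}
We extend ${\cal D}_f$ linearly to all polynomials. Appendix \ref{appA} shows that it commutes with the regularised integral,
\begin{equation}
\label{lift}
I[Mf]={\cal D}_f\int_k\frac{M}{D_1\cdots D_n\,D_y},\qquad M\in V^{n-2}.
\end{equation}
Thus (\ref{box}) generates the three-point functions of all spins, and (\ref{pent}) generates all the four-point functions.

As a check, consider a triangle with $\vx_1=0$, a graviton on the side $12$ and two scalars. Take $M=z\cdot\vk$, $\vy=\tau z$ and $\zeta=z\cdot\vx_3$. Then $\rho_1=\rho_2=1$ and $\rho_3=\sqrt{1-2\tau\zeta}$, so that
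\begin{equation}
I\big[(z\cdot\vk)^2\big]=\frac12\,\partial_\tau\,\frac{\zeta}{8\rho_3r_{13}r_{23}(r_{13}+r_{23}+\rho_3r_{12})}\bigg|_{\tau=0}
=\frac{\zeta^2\,(P_{123}+r_{12})}{16\,r_{13}r_{23}P_{123}^2}.
\end{equation}
Calling the graviton momentum $\vp_3$, Eq.~(\ref{corr}) gives
\begin{equation}
\langle\CB_0\CB_0\CB_2\rangle'=\frac{16\sqrt2}{N^2p_3^3}\,\frac{p_1+p_2+2p_3}{(p_1+p_2+p_3)^2}\,(z\cdot\vp_1)(z\cdot\vp_2),
\end{equation}
in agreement with Refs.~\cite{adms,source}.

\subsection{Result}

For four gravitons in the ordering $(1234)$ we place the vertices at $\vx_1=0$, $\vx_2=\vp_1$, $\vx_3=\vp_1+\vp_2$ and $\vx_4=-\vp_4$. The ten distances are
\begin{equation}
(r_{12},r_{23},r_{34},r_{14})=(p_1,p_2,p_3,p_4),\quad r_{13}=|\vp_1+\vp_2|,\quad r_{24}=|\vp_2+\vp_3|,\quad r_{i5}=\rho_i .
\end{equation}
We take $L=L'=z_4\cdot\vk$ in Eq.~(\ref{pent}). Then $(L,L)=L_1=L_4=0$, while
\begin{equation}
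L_2=z_4\cdot\vp_1,\qquad L_3=-z_4\cdot\vp_3,\qquad L_5=z_4\cdot\vy .
\end{equation}
The other three vertices form the polynomial
\begin{equation}
f=(z_1\cdot\vk)^2\,\big[z_2\cdot(\vk-\vp_1)\big]^2\,\big[z_3\cdot(\vk+\vp_4)\big]^2 ,
\end{equation}
and $F=8^4L^2f$. Combining Eqs.~(\ref{corr}), (\ref{pent}) and (\ref{lift}), we find
\begin{equation}
\label{tri}
\boxed{\begin{aligned}
&\Big\langle\prod_{a=1}^4\CB_2(p_a|z_a)\Big\rangle'_c=\frac{2^{16}}{N^3(p_1p_2p_3p_4)^3}\,\big[{\cal T}(1234)+{\cal T}(1243)+{\cal T}(1324)\big],\\
&{\cal T}(1234)={\cal D}_f\bigg\{\frac1{E_1\cdots E_5}\bigg[\sum_{i}w_iE_iU_iL_i^2+2\sum_{i<j}\Big(\frac{E_iE_j}{r_{ij}}+2t_{ij}\Big)L_iL_j\bigg]\bigg\},
\end{aligned}}
\end{equation}
where $i,j\in\{2,3,5\}$. This holds for all sixteen helicity assignments.

The expression consists of at most six derivatives of six elementary terms. The factor $E_5=p_1p_3+p_2p_4+r_{13}r_{24}$ does not depend on $\vy$. At $\vy=0$, the factors $E_1,\dots,E_4$ are the perimeters of the four triangles, such as the partial energy $p_1+p_2+|\vp_1+\vp_2|$. Every denominator is therefore positive as long as the four points are distinct, including planar and folded configurations.

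\section{The singularities of the correlators}

We now show that the same three kinds of denominator suffice at every multiplicity.

\subsection{The general structure}

Let $n\geq3$ and $\mu=\max(0,S-n+3)$, so that $F\in V^{n-3+\mu}$. By linearity we may take $F$ to be a monomial in $\vk$. Let ${\cal R}$ be the ring of polynomials in the components of the $\vx_i$, and let ${\cal A}={\cal R}[r_{ij}]$. Define
\begin{equation}
\Delta=\prod_{i<j}r_{ij}\prod_{i<j<l}P_{ijl}^{\,\mu}\prod_{i<j<l<m}E_{ijlm}.
\end{equation}
We wish to prove that $\Delta\,I[F]\in{\cal A}$. We will reduce the integral in two ways whose spurious denominators have no common factor.

\paragraph{End points of the reduction.}
These are boxes with numerator in $V$ and triangles with numerator in $V^\mu$. The boxes lie in ${\cal A}/\Delta$ by Eq.~(\ref{box}). For a triangle $123$, we replace $k^2$ by $D_1+2\vk\cdot\vx_1-x_1^2$ in each factor of the numerator. This leaves a bubble, and a triangle with a numerator of degree at most $\mu$.

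By Eq.~(\ref{master}), the bubble is $1/8r_{23}$ times an average over the conic. That average is a polynomial, since the moments of $r_{23}(\vec e_1\cos\varphi+\vec e_2\sin\varphi)$ are polynomial in $\vx_2-\vx_3$. The remaining triangle is given by (\ref{basic}) if $\mu=0$. Otherwise Eq.~(\ref{lift}) expresses it through at most $\mu-1$ derivatives of (\ref{box}), with Ptolemy sum $\rho_1r_{23}+\rho_2r_{13}+\rho_3r_{12}$. Its denominator then divides $r_{12}r_{23}r_{13}P_{123}^\mu$. All end points thus lie in ${\cal A}/\Delta$.

\paragraph{First reduction.}
Consider an integral with $n'$ propagators and numerator in $V^{n'-3+\mu}$. Unless it is an end point, we have $n'\geq4$ and each term of the numerator has at least two factors. Equation (\ref{gram}) then lowers $n'$ by one at fixed $\mu$. Iterating, we find
\begin{equation}
\label{red1}
G_1\,\Delta\,I[F]\in{\cal A},
\end{equation}
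where $G_1\in{\cal R}$ is a product of determinants $\Pi$ of quadruples of points.

\paragraph{Second reduction.}
For $n'\geq5$, we expand one factor of the numerator in a basis of $V$ made of five of the $D_i$. This lowers $n'$ at fixed $\mu$. By Cramer's rule it introduces the determinant $\Sigma$ of the five rows $(1,\vx_i,x_i^2)$. For $n'=4$ and $\mu\geq1$, we use instead the basis made of the four $D_i$ and $1$. This lowers either $n'$ or $\mu$, and introduces the signed volume ${\cal V}$ of the tetrahedron. Hence
\begin{equation}
\label{red2}
G_2\,\Delta\,I[F]\in{\cal A},
\end{equation}
where $G_2\in{\cal R}$ is a product of determinants $\Sigma$ and ${\cal V}$.

\paragraph{Comparison.}
A volume ${\cal V}$ is the determinant of three independent vectors, so it is irreducible. It divides no $\Pi$, because at a generic planar configuration all volumes vanish and no $\Pi$ does. Suppose next that an irreducible polynomial divides both some $\Pi$ and some $\Sigma$. As a factor of $\Pi$ it depends on at most four points, so it is independent of one of the five points of $\Sigma$, say $\vx_j$. It must then divide the coefficient of $x_j^2$ in $\Sigma$. That coefficient is proportional to a volume, a case we have just excluded. Therefore $G_1$ and $G_2$ are coprime.

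The products of distinct $r_{ij}$ form a basis of ${\cal A}$ over ${\cal R}$. They are independent because continuation around the irreducible quadric $(\vx_i-\vx_j)^2=0$ changes the sign of $r_{ij}$ alone. Let $\alpha_1$ and $\alpha_2$ be the coefficients of a given basis element in (\ref{red1}) and (\ref{red2}). Then $G_2\alpha_1=G_1\alpha_2$, so $G_1$ divides $\alpha_1$. We conclude that
\begin{equation}
\label{den}
\boxed{\ I[F]=\frac{\cal N}{\prod r_{ij}\ \prod P_{ijl}^{\,\mu}\ \prod E_{ijlm}},\qquad \mu=\max(0,S-n+3),\ }
\end{equation}
where ${\cal N}$ is a polynomial in the momenta, the polarisations and the $r_{ij}$.

There are no Gram or folded poles, the Ptolemy poles are at most simple, and for $n\geq4$ the total energy $\sum_ap_a$ is not among the factors. For scalars $\mu=0$. In that case the coefficients of ${\cal N}$ in the above basis are invariant under translations and O(3), so they are polynomials in the $r_{ij}^2$. The scalar polygon is thus a polynomial in the distances divided by $\prod r_{ij}\prod E_{ijlm}$, for all $n$. This provides a proven starting point for the bootstrap suggested in Ref.~\cite{dl2}.

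\subsection{The Ptolemy pole}

At four points the Ptolemy pole is always present. Let $\vk_c$ be the centre of the sphere through the four vertices. The difference $F(\vk)-F(\vk_c)$ is a combination of the $D_i-D_1$, with only powers of ${\cal V}$ in the denominators. It therefore integrates to triangles. Wherever the volume, the lengths and the perimeters are non-zero, Eq.~(\ref{box}) gives
\begin{equation}
I[F]=\frac{F(\vk_c)}{8E_{1234}}\sum_{i=1}^4w_i+\text{regular}.
\end{equation}
The squared radius of the sphere is $-\Pi/576{\cal V}^2$, which vanishes at $E_{1234}=0$. There $\vk_c-\vx_a$ is null, and its component along $\vp_a$ is $p_a/2$. Its transverse components therefore obey
\begin{equation}
\big[z_a\cdot(\vk_c-\vx_a)\big]\big[\bar z_a\cdot(\vk_c-\vx_a)\big]=-\frac{p_a^2}8\neq0,
\end{equation}
and $F(\vk_c)\neq0$ for all spins and helicities.

To see that the pole survives the sum over orderings, take the complex point $p_a=1$, $r_{13}=2$, $r_{24}=-1$, $|\vp_1+\vp_3|=i$. It has $E_{1234}=0$, $144{\cal V}^2=-4$ and $\sum_iw_i=-1$. The perimeters are $4$, $1$ and $2+i$, and the Ptolemy sums of the other two orderings are $2+2i$ and $2-i$. Only one ordering and its reverse are singular there, with a non-zero residue.

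Every helicity component of (\ref{tri}) thus has Ptolemy poles and no total-energy pole. In Einstein gravity, by contrast, there is a total-energy pole whose residue is the four-graviton scattering amplitude \cite{bgjps}.

\subsection{The partial-energy poles and (Weyl)$^3$}

The sum over orderings softens the perimeter poles. Split the legs into three non-empty sets $J_1,J_2,J_3$ with total momenta $\vq_1,\vq_2,\vq_3$, and let $P=q_1+q_2+q_3$. As $P\to0$, one of the two triple-cut points of this triangle goes to infinity. We call it $\vk_\infty$.

Let $A_J$ be the product of the vertices and uncut propagators of Eq.~(\ref{IF}) which belong to the set $J$, summed over the orderings of $J$ and evaluated at $\vk_\infty$. It is the tree amplitude for an on-shell $Q$ line to absorb the legs in $J$. In Appendix \ref{appC} we establish two facts about generic points of $P=0$. First, each of the three sides of the triangle contributes to (\ref{cuts}) the same singular part as $\vk_\infty$ itself. Second, $A_J$ has a pole of order at most $S_J-2|J|+2$, where $S_J=\sum_{a\in J}s_a$. Including the two cyclic orders of the three sets, we obtain
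\begin{equation}
\label{fact}
\boxed{\begin{aligned}
&\Big\langle\prod_{a=1}^n\CB_{s_a}\Big\rangle'_c=\frac{8^{n/2}}{N^{n-1}}\prod_{a=1}^np_a^{1-2s_a}\ \frac{A_{J_1}A_{J_2}A_{J_3}}{2\,q_1q_2q_3}+\text{regular},\\
&A_{J_1}A_{J_2}A_{J_3}={\cal O}\big(P^{-(S-2n+6)}\big).
\end{aligned}}
\end{equation}
The first line contains all the singular terms, including the subleading ones. For gravitons $S=2n$, so the order is at most six, although Eq.~(\ref{den}) allows order $n+3$ in each ordering.

For $n=3$ we can compare with Ref.~\cite{source}. Take equal helicities, $z_a=(\vec\nu+i\vec m_a)/\sqrt2$, with $\vec m_a$ the inward unit normal to the side $a$. These vectors degenerate at $P=0$, which hides three powers of the pole. At $\vk^-_{123}$ we have $i\sqrt8\,z_a\cdot(\vk-\vx_a)=4R\sin^2(\vartheta_a/2)$, where $\vartheta_a$ is the angle opposite to the side $a$. The product $4R\prod_a\sin(\vartheta_a/2)$ is the inradius, and Heron's formula turns the first line of (\ref{fact}) into
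\begin{equation}
\frac{8\sqrt2}{N^2}\,\frac{(p_1+p_2-p_3)(p_2+p_3-p_1)(p_3+p_1-p_2)}{(p_1+p_2+p_3)^3\,(p_1p_2p_3)^2}.
\end{equation}
In the notation of Ref.~\cite{source} this equals $(8/270N^2)\,(W^{3\,PPP}-3W^{3\,XXP})/2\sqrt2$. It is the (Weyl)$^3$ term found there, written in the chiral basis and with the same coefficient.

\section{The shapes of the graviton four-point correlator}

Generic shapes are given by Eq.~(\ref{tri}). Two limits can be described more directly.

\subsection{The collinear limit}

Let all momenta lie on one axis, with the vertices at distinct positions $a_i$. We can treat any $n$ and any spins at once. Write $z_a=(\vec e_1+i\eta_a\vec e_2)/\sqrt2$ with $\eta_a=\pm1$. Rotational invariance makes the correlator vanish unless $\sum_a\eta_as_a=0$, in which case $F=(-4k_\perp^2)^{S/2}$.

The $D_m$ are now affine functions of the two variables $k_\parallel$ and $k^2$, and $D_m=(a_m-a_i)(a_m-a_j)$ when $D_i=D_j=0$. Evaluation at these points shows that the $\binom n2$ products $\prod_{m\neq i,j}D_m$ are independent. They are thus a basis of the polynomials of degree at most $n-2$ in two variables. Expanding the constant $1$ in this basis reduces the polygon to bubbles, on each of whose conics $F=r_{ij}^S$. Therefore
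\begin{equation}
\boxed{\ I[F]=\frac18\sum_{i<j}\frac{|a_i-a_j|^{S-1}}{\prod_{m\neq i,j}(a_m-a_i)(a_m-a_j)}.\ }
\end{equation}
For example, take four gravitons with $\vp_1=\vp_2=\vp_3=\vp$, $\vp_4=-3\vp$ and $\sum_a\eta_a=0$. All six orderings have $a_i=(0,1,2,3)\,p$, and
\begin{equation}
\langle\CB_2\CB_2\CB_2\CB_2\rangle'_c=\frac{64}{27N^3p^{12}}\cdot\frac{6p^3}8\Big(\frac16+\frac14-\frac{256}3+\frac{2187}4\Big)=\frac{22168}{27\,N^3p^9}.
\end{equation}

\subsection{The collapsed limit}

Let $q=|\vp_1+\vp_2|\to0$, with the other lengths staying away from zero. In the ordering $(1234)$ this means $\vx_3\to\vx_1$. By transversality, the vertices $1$ and $4$ vanish quadratically at $\vk=\vx_1$, and the vertices $2$ and $3$ at $\vk=\vx_3$. Hence $|F|\leq8^4D_1^2D_3^2$, and the integrand stays bounded near the two merging points. The ultraviolet subtractions are polynomial in the $\vx_i$, so the integral has a finite limit by dominated convergence. The same holds for $(1243)$, and no points merge in $(1324)$. Thus
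\begin{equation}
\label{coll}
\langle\CB_2\CB_2\CB_2\CB_2\rangle'_c={\cal O}(q^0)\qquad(q\to0)
\end{equation}
for all helicities. The $1/q^3$ enhancement which soft graviton exchange produces in Einstein gravity \cite{ssv} is absent.

\section{Conclusions}

We have evaluated the connected correlators of the $Q$-formalism for all spins and multiplicities, determined where their poles can lie, and written the graviton four-point function without spurious singularities. The (Weyl)$^3$ term of Ref.~\cite{source} appears as the first case of a factorisation formula valid for all $n$. Equations (\ref{master}) and (\ref{den}) hold for any polynomial numerator, so they also apply to the loops of the free-fermion model.

Two questions remain open. The first is to find the numerator in (\ref{den}) in a compact form. It is determined by Eq.~(\ref{master}), but we do not have an analogue of (\ref{pent}) for more than five points.

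The second concerns the interpretation of (\ref{coll}). A three-point function enhanced in the squeezed limit normally forces an enhanced collapsed four-point function, through inequalities of the Suyama--Yamaguchi type \cite{sy}. These rest on positivity, which the subtraction of power divergences need not preserve. The identification of the linear shadow transform (\ref{B}) with the observed tensor mode may therefore need non-linear corrections in this regime. The integrals themselves have a meaning which does not depend on this issue. The logarithm of the Hartle--Hawking wavefunction of Refs.~\cite{ahs,adms} is a one-loop determinant, and its expansion in transverse traceless sources is given, at every order, by the polygons computed here.

\appendix

\section{Regularisation}
\label{appA}

We define $I[F]$ as the term of order $\Lambda^0$ in the integral over $|\vk|<\Lambda$, as $\Lambda\to\infty$. At large $k$ the integrand is a series of homogeneous terms, each a polynomial divided by a power of $k^2$. A term of degree $d$ therefore has parity $(-1)^d$.

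The term of degree $-3$ is odd, so there is no logarithmic divergence. The derivative with respect to the centre of the ball is the integral over its surface of the integrand times the unit normal. Its $\Lambda^0$ part comes from the term of degree $-2$, which is even, and so it vanishes. The prescription is thus translation invariant. It is clearly linear and O(3) invariant, and it gives zero for a polynomial divided by a single propagator.

To prove Eq.~(\ref{lift}), change variables to $\vec v=\vk/k^2$. Each $L\in V$ becomes $(av^2+\vec b\cdot\vec v+c)/v^2$, and $D_y=(\vec v-\vy)^2/v^2$. For $M\in V^{n-2}$ the powers of $v^2$ cancel against the Jacobian $v^{-6}$, so that
\begin{equation}
\int_k\frac M{D_1\cdots D_nD_y}=\int_v\frac{g(\vec v)}{(\vec v-\vy)^2},
\end{equation}
with $g$ smooth near $\vec v=0$. Using a smooth partition of unity, split $g$ into a part which vanishes near the origin and a smooth part $g_0$ of compact support. The first part can be differentiated under the integral sign. For the second, the derivative $\partial_y^\alpha$ at $\vy=0$ is $\int_vv^{-2}\partial^\alpha g_0$.

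Restrict this convergent integral to $|\vec v|>1/\Lambda$, that is to $|\vk|<\Lambda$, and integrate by parts. The bulk term is the cut-off integral of the differentiated integrand. Each boundary term is the integral over a small sphere of the unit normal times $\partial^\beta v^{-2}\,\partial^\gamma g_0$. Its $\Lambda^0$ part comes from the homogeneous term of degree $-2$ in this product, which is again even and integrates to zero. Taking the $\Lambda^0$ term of the whole identity proves (\ref{lift}).

\section{Box and pentagon integrals}
\label{appB}

Both integrals converge, and by continuity it is enough to treat generic points.

\subsection{The box}

Let $\omega=(\vk-\vk_c)^2-R_c^2$ be the equation of the sphere through the four points. Since $(\omega,D_i)=0$ and $\Pi\neq0$, the elements $D_1,\dots,D_4,\omega$ form a basis of $V$. For $L=D_1$ we have
\begin{equation}
\sum_jw_jr_{1j}^2=\frac{r_{12}}{r_{23}r_{24}}+\frac{r_{13}}{r_{23}r_{34}}+\frac{r_{14}}{r_{24}r_{34}}=\frac{E_{1234}}{r_{23}r_{34}r_{24}},
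\end{equation}
so (\ref{box}) reduces to the triangle (\ref{basic}), and likewise for the other $D_i$. For $L=\omega$ the right-hand side is zero. Under inversion in the sphere, with $\lambda=R_c^2/(\vk-\vk_c)^2$, one has $\dd^3k\to\lambda^3\dd^3k$, $D_i\to\lambda D_i$ and $\omega\to-\lambda\omega$. The integral is therefore odd and vanishes too.

\subsection{The pentagon}

Now $D_1,\dots,D_5$ form a basis of $V$, so we may take $L=D_i$. Then $L_m=r_{im}^2$ and $(L,L')=L'_i$. The left-hand side of (\ref{pent}) is a box, equal to $\sum_{j\neq i}r_{ij}w_jL'_j/8E_i$ in terms of the five-point weights. Comparing the coefficients of $L'_i$ and of $L'_j$ with $j\neq i$, we must show
\begin{align}
\sum_{m\neq i}\big(r_{im}E_iE_m+2r_{im}^2t_{im}\big)&=Z,\label{id1}\\
r_{ij}^2w_jE_jU_j+\sum_{m\neq i,j}r_{im}^2\Big(\frac{E_mE_j}{r_{mj}}+2t_{mj}\Big)&=r_{ij}w_j\prod_{m\neq i}E_m .\label{id2}
\end{align}

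The product $r_{im}E_iE_m$ has nine terms. Six are the pentagons containing the edge $im$. The other three are the triangles containing that edge, each multiplied by the square of the complementary edge. The sum over $m$ gives every pentagon twice, and every triangle through $i$ twice. The terms $2r_{im}^2t_{im}$ supply the triangles which avoid $i$. By (\ref{UZ}), this proves (\ref{id1}).

Equation (\ref{id2}) is homogeneous under $r_{lm}\to\lambda_l\lambda_mr_{lm}$. We take $i=5$, $j=1$, and use this freedom to set $r_{m5}=1$. Write
\begin{equation}
(a,b,c)=(r_{12},r_{13},r_{14}),\qquad (a',b',c')=(r_{34},r_{24},r_{23}).
\end{equation}
Then $E_2=a'+b+c$, $E_3=a+b'+c$ and $E_4=a+b+c'$, while $w_1=1/abc$ and $t_{21}+t_{31}+t_{41}=E_1$. After multiplication by $abc/E_1$ the identity reads
\begin{equation}
\label{id3}
U_1+bc\,E_2+ac\,E_3+ab\,E_4+2abc=E_2E_3E_4 .
\end{equation}
With sums running over cyclic permutations of the three pairs $(a,a')$, $(b,b')$, $(c,c')$, the definition (\ref{UZ}) gives
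\begin{equation}
U_1=\sum aa'(b+b'+c+c')+\sum a^2a'+a'b'c' .
\end{equation}
Both sides of (\ref{id3}) are then equal to
\begin{equation}
a'b'c'+\sum aa'(b'+c')+\sum a'(a+b)(a+c)+(a+b)(b+c)(c+a),
\end{equation}
which proves (\ref{pent}).

\section{Partial-energy poles}
\label{appC}

We work near a point of $P=0$ at which $\vq_1\times\vq_2\neq0$, no length or determinant $\Pi$ vanishes, and no other triangle has zero area in any ordering. These conditions hold generically. Indeed, $P=0$ lies over the irreducible hypersurface $(\vq_1\times\vq_2)^2=0$, and generic real configurations with $\vq_1\parallel\vq_2$ show that none of the other quantities vanishes identically on it. The polarisations are chosen holomorphic near the point.

\subsection{The singular part}

By Eq.~(\ref{cuts}), an ordering is regular unless it contains a triangle $ijl$ whose sides are the $\vq_1,\vq_2,\vq_3$. In that case only the terms belonging to this triangle and to its three sides can be singular. On the conic $ij$,
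\begin{equation}
\label{quad}
u\,D_l=\gamma\,u-\frac{i\,r_{ij}}2\big(\xi_-u^2+\xi_+\big),
\end{equation}
where $\gamma=(\vx_l-\vx_i)\cdot(\vx_l-\vx_j)$ and $\xi_\pm=(\vec e_1\pm i\vec e_2)\cdot(\vx_l-\vx_i)$. The discriminant is $\gamma^2+r_{ij}^2\xi_+\xi_-=r_{il}^2r_{jl}^2$.

At $P=0$ we have $\gamma=-r_{il}r_{jl}$. By Heron's formula, $r_{ij}^2\xi_+\xi_-=(\vq_1\times\vq_2)^2$ has a simple zero in $P$. Only one of the $\xi_\pm$ vanishes, because $\vq_1\times\vq_2\neq0$. Exchanging $u$ and $1/u$ if necessary, we take it to be $\xi_+$. One root $u_*$ of (\ref{quad}) is then of order $P$, and it corresponds to $\vk_\infty$. The other root stays finite and non-zero, and gives a regular term. The term $[F_{ij}]_\infty$ is regular as well.

The derivative of (\ref{quad}) at $u_*$ is a square root of the discriminant, and by continuity it is $-r_{il}r_{jl}$. The integral of $F_{ij}\,\dd u/u$ over a fixed small circle enclosing $0$ and $u_*$ is regular at $P=0$. Hence
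\begin{equation}
[F_{ij}]_0=\frac{F_{ijl}(\vk_\infty)}{r_{il}r_{jl}}+\text{regular}.
\end{equation}
The same holds on the other two sides. Adding the triple-cut term, we find
\begin{equation}
I[F]=\frac{F_{ijl}(\vk_\infty)}{4\,r_{ij}r_{jl}r_{il}}+\text{regular}.
\end{equation}
The sum over orderings gives the first line of (\ref{fact}). Note that $\vk_\infty$ grows like $1/P$. Every uncut $D_m$ grows exactly like $1/P$, because its own coefficient $\xi_+$ is non-zero.

\subsection{Growth of the tree amplitudes}

The cancellations between orderings become manifest after the usual eikonal exponentiation. Let $\vec\kappa$ be the null momentum entering the set $J$, and put $f_a(\vec\kappa)=(i\sqrt8\,z_a\cdot\vec\kappa)^{s_a}$. For $K\subseteq J$ let $\vp_K=\sum_{a\in K}\vp_a$. The sums over orderings obey the recursion
\begin{equation}
A_K=\sum_{a\in K}f_a(\vec\kappa-\vp_{K\setminus a})\,\psi_{K\setminus a},\qquad
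\psi_K=\frac{A_K}{(\vec\kappa-\vp_K)^2},\qquad\psi_\emptyset=1,
\end{equation}
where for the moment we leave the outgoing line off shell. Introduce commuting variables with $\epsilon_a^2=0$ and set $\epsilon_K=\prod_{a\in K}\epsilon_a$. The recursion says that the function $\psi=\sum_K\epsilon_K\psi_K\,e^{(\vec\kappa-\vp_K)\cdot\vec X}$ satisfies
\begin{equation}
\nabla^2\psi=\sum_a\epsilon_a\,e^{-\vp_a\cdot\vec X}f_a(\nabla)\,\psi .
\end{equation}
Write $\psi=e^{\vec\kappa\cdot\vec X+W}$ with $W=\sum_{K\neq\emptyset}\epsilon_KW_K\,e^{-\vp_K\cdot\vec X}$. Then $(\vec\kappa-\vp_K)^2W_K=H_K$, where $H_K$ is the coefficient of $\epsilon_K\,e^{-\vp_K\cdot\vec X}$ in
\begin{equation}
\label{H}
-(\nabla W)^2+\sum_a\epsilon_a\,e^{-\vp_a\cdot\vec X}f_a(\vec\kappa+\nabla+\nabla W)\,1 .
\end{equation}
Both $H_J$ and $\psi_J-W_J$ are polynomials in the $W_K$ of proper subsets. On the cut $(\vec\kappa-\vp_J)^2=0$ we therefore have $A_J=H_J$.

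We show by induction on $|K|$ that $H_K$ has order at most $S_K-2|K|+2$ in $1/P$. For a proper subset this implies that $W_K$ has order at most $S_K-2|K|+1$, since its denominator grows like $1/P$. The first term of (\ref{H}) is a sum of products of two such factors, whose sets partition $K$, so it obeys the bound. In the second term, a contribution with $j$ factors of $W$ contains at most $s_a-j$ powers of $\vec\kappa$, and the $j$ sets partition $K\setminus a$. Its order is at most
\begin{equation}
(s_a-j)+(S_K-s_a)-2(|K|-1)+j=S_K-2|K|+2 .
\end{equation}
This includes the initial case $|K|=1$, $j=0$. Adding the orders for $J_1$, $J_2$ and $J_3$ gives $S-2n+6$, as stated in (\ref{fact}).

\end{document}
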